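\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\title{Polynomial bounds for Ringel's circle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct families of $n$ circles in the plane whose tangency graphs have any prescribed girth and chromatic number polynomial in $n$. The best previous bound was $(\log n)^{1-o(1)}$.
For girth at least $g$, with $g$ sufficiently large, we obtain chromatic number $n^{1/(g-1)-o(1)}$, which is what Erdős's deletion argument gives for arbitrary graphs.
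The proof relies on a representation of rank-one differences of symmetric matrices of any size by tangencies of circles.
\end{abstract}

\section{Introduction}

The \emph{tangency graph} of a finite family of circles in the plane has the circles as vertices, two being adjacent when they have exactly one common point.
Following Jackson and Ringel~\cite{JR84}, we call the family a \emph{constellation} if no point is a point of tangency of three of its members. This is automatic when the tangency graph has no triangles.
By the girth, the chromatic number, and the independence number of a constellation we mean those of its tangency graph.

In 1959, Ringel~\cite{Ringel59} asked whether constellations have bounded chromatic number.
Davies, Keller, Kleist, Smorodinsky, and Walczak~\cite{DKKSW} showed that they do not, even under an arbitrary lower bound on the girth.
Their construction iterates a sparse version of Gallai's theorem and needs an enormous number of circles.
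Recently, Tomon~\cite{Tomon26} found constellations of $n$ circles with girth at least $g$ and chromatic number $\Omega_g(\log n/(\log\log n)^2)$.

In this paper, we show that the true growth is polynomial in $n$. For large girth, we also reach the exponent of the classical probabilistic construction, which has no geometric constraints to satisfy.
In the following statements, $g$ is fixed and $n\to\infty$.

\begin{theorem}\label{main}
For every $g>60000$, there exist constellations of $n$ circles with girth at least $g$ and independence number at most $n^{1-1/(g-1)+o(1)}$. Their chromatic number is thus at least $n^{1/(g-1)-o(1)}$.
\end{theorem}

We have not tried to optimize the threshold on $g$. A simpler construction gives explicit exponents for every girth.

\begin{theorem}\label{small}
For every $g\geq4$, there exist constellations of $n$ circles with girth at least $g$ and independence number at most $n^{1-c_g+o(1)}$, and thus chromatic number at least $n^{c_g-o(1)}$, where
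\[c_g=\frac1{15}\ \text{ for }g\leq5,\qquad c_g=\frac1{18}\ \text{ for }6\leq g\leq12,\qquad c_g=\frac2{3(g-1)}\ \text{ for }g\geq13.\]
\end{theorem}

A graph with girth at least $g$ and minimum degree $\delta\geq2$ has at least $(\delta-1)^{\lfloor(g-1)/2\rfloor}$ vertices. Combining this with greedy coloring and Theorem~\ref{small}, we obtain the order of magnitude of the exponent for all $g$.

\begin{corollary}\label{order}
For every $g\geq4$ and all sufficiently large $n$, the maximum chromatic number of a constellation of $n$ circles with girth at least $g$ lies between $n^{1/(4g)}$ and $n^{2/(g-2)}+2$.
\end{corollary}

We do not determine the exact exponent. For large $g$, Theorem~\ref{main} leaves a factor of $2+o(1)$, and the same factor is open for arbitrary graphs.
There, deleting vertices from a random graph gives the exponent $1/(g-1)$ (see \cite{AS,Erdos59}), and the best general lower bound known to us has exponent $1/(g-2)$ \cite{Krivelevich95,Spencer77}.

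As in~\cite{Tomon26}, all tangencies in our constellations are internal, whereas those in~\cite{DKKSW} are external.
The distinction matters: Kalai~\cite{Kalai15} reports a result of Pinchasi that $O(\log^2n)$ colors suffice for external tangencies.

It is classical that circles can be encoded by symmetric $2\times2$ matrices so that internal tangency corresponds to a difference of rank one.
Our starting point is that symmetric matrices of \emph{any} size, and even tuples of them, can be used instead, by restricting the corresponding quadratic forms to a generic plane.
This yields tangency graphs in which every vertex lies in many large cliques.
We then take a random induced subgraph and control its independent sets by the method of Kleitman and Winston~\cite{KW82}.
This second step follows Tomon's work on lines in space and on circles~\cite{Tomon24,Tomon26}, and generic parameters were already used to exclude unwanted tangencies in~\cite{DKKSW}.
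To obtain the stated exponents, we count cycles using exponential sums.

Section~\ref{sec:tools} contains the representation by circles and the sampling argument.
In Section~\ref{sec:small}, we prove Theorem~\ref{small}, which also prepares for the proof of Theorem~\ref{main} in Section~\ref{sec:main}.
In Section~\ref{sec:lines}, we transfer both theorems to lines in $\R^3$ and to Hasse diagrams.

We write $[X]=\{1,\dots,X\}$ and $e(x)=\exp(2\pi ix)$, and $|a|$ is the Euclidean length of a vector $a$. The notation $A\ll B$ means $A=O(B)$, and $A\asymp B$ means $A\ll B\ll A$. Integrals over tori are taken with respect to the uniform probability measure.

\section{Rank-one graphs and their random subgraphs}\label{sec:tools}

Fix integers $w\geq2$ and $t\geq1$, and let $\Lambda$ be the additive group of $t$-tuples of symmetric $w\times w$ integer matrices.
A \emph{direction} is a primitive vector $a\in\Z^w$ considered up to sign.
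For $\mu\in\Z^t$, put
\[\mu*a=(\mu_1aa^\T,\dots,\mu_taa^\T)\in\Lambda.\]
If $\mu\neq0$, we call $\mu*a$ a \emph{step in direction $a$}.
The \emph{rank-one graph} $H$ has vertex set $\Lambda$, and two vertices are adjacent when their difference is a step.
Every coset of the subgroup $\Z^t*a$ is a clique of $H$, and cosets belonging to different directions share no edges.

\begin{lemma}\label{circles}
Every finite induced subgraph of $H$ is the tangency graph of a family of circles in which no two circles are concentric or externally tangent.
\end{lemma}

\begin{proof}
Choose $u,v\in\R^w$ and $\tau\in\R^t$ whose $2w+t$ coordinates are algebraically independent over $\mathbb Q$.
For $A=(A_1,\dots,A_t)\in\Lambda$, let $A_\tau=\sum_j\tau_jA_j$ and
\[x(A)=u^\T A_\tau u,\qquad y(A)=u^\T A_\tau v,\qquad z(A)=v^\T A_\tau v.\]
Let $B\in\Lambda\setminus\{0\}$. Then $x(B)$ and $y(B)$ are non-zero, being values of non-zero integer polynomials at $(u,v,\tau)$. We claim that
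\begin{equation}\label{null}
x(B)z(B)=y(B)^2\quad\text{if and only if}\quad B\text{ is a step}.
\end{equation}
Steps clearly satisfy the equality. Conversely, if it holds, then it holds identically in $(u,v,\tau)$.
Every real linear combination of $B_1,\dots,B_t$ then has rank at most one, since otherwise we could substitute for $u$ and $v$ two orthonormal eigenvectors with non-zero eigenvalues.
A symmetric integer matrix of rank one is an integer multiple of $aa^\T$ for some direction $a$.
All non-zero $B_j$ have the same direction, because otherwise a sum of two of them would have rank two. This proves~\eqref{null}.

Given a finite set $V\subset\Lambda$, represent $A\in V$ by the circle with center $(x(A)-z(A),\,2y(A))$ and radius $r_0+x(A)+z(A)$.
The centers are distinct. When $r_0$ is large, the radii are positive and there are no external tangencies.
For two vertices with difference $B$, the squared distance of the centers minus the squared difference of the radii equals
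\[(x(B)-z(B))^2+4y(B)^2-(x(B)+z(B))^2=4\bigl(y(B)^2-x(B)z(B)\bigr).\]
By~\eqref{null}, the two circles are internally tangent if and only if $B$ is a step.
\end{proof}

Next, we set up the counting of cycles.
Let $\B=-\B$ be a finite set of steps, let $m_a$ be the number of its steps in direction $a$, and let $W_k$ be the number of $k$-tuples in $\B^k$ with sum zero.
For directions $a\neq b$, let $\kappa(a,b)$ be the number of directions $c$ with $m_c>0$ in the plane spanned by $a$ and $b$.

\begin{lemma}\label{short}
We have $W_3\leq\sum_am_a^2$ and $W_4\leq|\B|^2+\sum_am_a^3+\sum_{a\neq b}m_am_b\,\kappa(a,b)$.
\end{lemma}

\begin{proof}
If $B$ is a sum of two steps in directions $a\neq b$, then the matrix $B_\tau$ from the previous proof has rank two, and its column space is spanned by $a$ and $b$.
In particular, $B$ is neither zero nor a step.
So three steps with sum zero have a common direction, which gives the first bound.

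Suppose $B_1+B_2+B_3+B_4=0$. There are at most $|\B|^2$ solutions with $B_1+B_2=0$.
If $B_1+B_2$ is a step, then all four directions coincide, which gives at most $\sum_am_a^3$ solutions.
Otherwise, $B_1$ and $B_2$ have directions $a\neq b$, and the directions of $B_3$ and $B_4$ span the same plane as $a$ and $b$.
In this case, the solution is determined by $B_1$, $B_2$, and the direction $c$ of $B_3$.
Indeed, a second solution would satisfy $B_4'=B_4+(B_3-B_3')$, where $B_3-B_3'$ is a step in direction $c$ and $B_4$ is a step in another direction, so $B_4'$ would not be a step.
\end{proof}

Let $\mathbb T$ be the torus of quadratic forms $\xi(a)=\sum_{1\leq i\leq j\leq w}\xi_{ij}a_ia_j$ with coefficients in $\R/\Z$. Then $\mathbb T^t$ is the dual group of $\Lambda$. Define
\[\Theta(\xi^1,\dots,\xi^t)=\sum_{\mu*a\in\B}e\bigl(\mu_1\xi^1(a)+\dots+\mu_t\xi^t(a)\bigr),\qquad I_k=\int_{\mathbb T^t}|\Theta|^k.\]
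The function $\Theta$ is real, and $W_k=\int\Theta^k\leq I_k$, with equality for even $k$.
For even $k$, it follows that $I_k$ cannot decrease when $\Theta$ is replaced by a trigonometric polynomial whose coefficients are at least those of $\Theta$. We call such a polynomial a \emph{majorant}.

\begin{lemma}\label{sampling}
Let $V\subset\Lambda$ be a set of size $N$ such that $\B$ contains all steps in $V-V$. Let $\ell\geq4$ and $L\geq1$ be integers, $m\geq2$, and $0<p\leq1$. Suppose that
\begin{enumerate}
\item for each of $L$ directions $a$, the set $V$ meets at most $N/m$ cosets of $\Z^t*a$,
\item $pN\geq10\ell$, and each of $p^2W_3$, $p^3I_4$, and $p^{\ell-1}I_\ell$ is at most $1/(10\ell)$.
\end{enumerate}
Then there is a constellation of at least $pN/2$ circles with girth greater than $\ell$ and independence number
\[O\Bigl(\frac Nm\Bigl(p+\frac{\log^2N}{L}\Bigr)\Bigr).\]
\end{lemma}

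\begin{proof}
Put $\delta=Lm/(2N)$. If $U\subseteq V$ and $|U|\geq2N/m$, then by condition~1 and the Cauchy--Schwarz inequality, the degrees in $H[U]$ add up to at least
\[L\bigl(|U|^2m/N-|U|\bigr)\geq\delta|U|^2.\]
So $H[U]$ has a vertex of degree at least $\delta|U|$. Taking $U=V$ shows that $\delta<1$.

Fix an ordering of $V$. Given an independent set $J\subseteq V$, start with $U=V$ and $K=\emptyset$, and repeat the following while $|U|\geq2N/m$.
Take the first vertex $v$ of maximum degree in $H[U]$ and remove it from $U$. If $v\in J$, then also add $v$ to $K$ and remove its neighbors from $U$.
Each addition to $K$ multiplies $|U|$ by at most $1-\delta$, so $|K|\leq s:=1+\delta^{-1}\log N$.
At the end, $J\subseteq K\cup U$ and $|U|<2N/m$. The final set $U$ depends only on the final set $K$, because running the procedure on $K$ instead of $J$ gives the same result.
Hence there are at most $(N+1)^s$ possible final sets $U$.

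Select each vertex of $V$ independently with probability $p$, and put $h=\lceil16pN/m+2s\log(N+1)\rceil$.
A given final set contains at least $h$ selected vertices with probability at most $(2\mathrm{e}pN/(mh))^h\leq\mathrm{e}^{-h}$.
So, except with probability at most $1/N$, every independent set of selected vertices has size at most $s+h$, which is within the claimed bound.

By H\"older's inequality, $p^{k-1}I_k$ is a log-convex function of $k$. Therefore $p^{k-1}W_k\leq1/(10\ell)$ for all $3\leq k\leq\ell$.
The graph $H[V]$ has at most $NW_k$ cycles of length $k$, so the expected number of selected cycles of length at most $\ell$ is at most $pN/10$.
Their number exceeds $pN/4$ with probability at most $2/5$.
By Chebyshev's inequality, fewer than $3pN/4$ vertices are selected with probability at most $16/(pN)\leq2/5$.

Since $N\geq40$, some selection avoids all three bad events. Delete a vertex from each of its cycles of length at most $\ell$, and apply Lemma~\ref{circles}.
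\end{proof}

We also use the following standard estimate for lattice points.

\begin{lemma}\label{lattice}
Let $\nu\in\Z^k$ be primitive, and suppose that $\nu^\perp$ is spanned by integer vectors of length at most $X$. This holds in particular if $X\geq|\nu|$.
Then every affine hyperplane orthogonal to $\nu$ contains $O_k(X^{k-1}/|\nu|)$ integer points of length at most $X$.
\end{lemma}

\begin{proof}
The lattice $\Z^k\cap\nu^\perp$ has covolume $|\nu|$, and its Voronoi cells have diameter $O_k(X)$. The bound follows by comparing volumes.
For the particular case, note that the vectors $\nu_ie_j-\nu_je_i$ span $\nu^\perp$, where $e_1,\dots,e_k$ is the standard basis.
\end{proof}

\section{Proof of Theorem \ref{small}}\label{sec:small}

We need a bound on the number of solutions of a Parsell--Vinogradov system. It is the case $d=3$, $k=2$, $s=6$ of \cite[Theorem~1.1]{GZ19}.

\begin{theorem}[Guo, Zhang~\cite{GZ19}]\label{GZ}
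The number of choices of $a_1,\dots,a_6,b_1,\dots,b_6\in[X]^3$ with $\sum_ia_i=\sum_ib_i$ and $\sum_ia_ia_i^\T=\sum_ib_ib_i^\T$ is $O_\varepsilon(X^{21+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

Take $w=3$ and $t=1$. For a large integer $Y$, let $V=V(Y)$ consist of the matrices in $\Lambda$ with all entries in $[-Y,Y]$, so that $N=|V|\asymp Y^6$.
Considering traces, we see that all steps in $V-V$ belong to
\[\B=\{\mu*a:\ a\text{ a direction},\ 0<|\mu|\,|a|^2\leq6Y\}.\]
We have $m_a\leq12Y/|a|^2$, and $m_a=0$ when $|a|^2>6Y$. Summing over $a\in\Z^3$ gives
\[|\B|\ll Y^{3/2},\qquad W_3\leq\sum_am_a^2\ll Y^2,\qquad\sum_am_a^3\ll Y^3.\]

\begin{claim}\label{four}
$I_4\ll Y^3\log^3Y$.
\end{claim}

\begin{proof}
It remains to bound the last sum in Lemma~\ref{short}, in which we can assume $|a|\leq|b|$.
Let $\nu$ be the direction orthogonal to $a$ and $b$, so $|\nu|\leq6Y$. Lemma~\ref{lattice} gives $\kappa(a,b)\ll Y/|\nu|$.
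For fixed $a$ and $\nu$, it also shows that there are $O(Z^2/|\nu|)$ directions $b\neq a$ in $\nu^\perp$ with $|a|\leq|b|\leq Z$. Summing over dyadic $Z$, we get $\sum_b|b|^{-2}\ll(\log Y)/|\nu|$. Therefore
\[\sum_{a\neq b}m_am_b\,\kappa(a,b)\ll Y^3\log Y\sum_{a\perp\nu}\frac1{|a|^2|\nu|^2},\]
where $a$ and $\nu$ range over orthogonal directions of length at most $6Y$.
The last sum is symmetric, so we can now assume $|a|\geq|\nu|$. By Lemma~\ref{lattice} and dyadic summation again, it is $\ll\log Y\sum_\nu|\nu|^{-3}\ll\log^2Y$.
\end{proof}

\begin{claim}\label{twelve}
For every fixed $\ell\geq12$, we have $I_\ell\leq Y^{3\ell/2-6+o(1)}$.
\end{claim}

\begin{proof}
For $X\geq1$, let $\theta_X(\xi)$ be the sum of $e(\xi(a))$ over $a\in\Z^3\cap[-X,X]^3$.
Then $\|\theta_X\|_{12}^{12}$ counts the solutions of $\sum_{i\leq6}a_ia_i^\T=\sum_{i\leq6}b_ib_i^\T$ in this cube.
The vector $\sum_ia_i-\sum_ib_i$ takes $O(X^3)$ values. The numbers of solutions with the individual values are Fourier coefficients of a non-negative function, so the largest one belongs to the value $0$.
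As the system in Theorem~\ref{GZ} is translation invariant, we obtain $\|\theta_X\|_{12}^{12}\ll_\varepsilon X^{24+\varepsilon}$.

The sum of $\theta_{\sqrt{6Y/|\mu|}}(\mu\xi)$ over $0<|\mu|\leq6Y$ is a majorant of $\Theta$, and each map $\xi\mapsto\mu\xi$ preserves the measure. By Minkowski's inequality,
\[I_{12}^{1/12}\leq Y^{o(1)}\sum_{0<|\mu|\leq6Y}\frac Y{|\mu|}=Y^{1+o(1)}.\]
The claim follows since $I_\ell\leq|\B|^{\ell-12}I_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
It suffices to treat $g=5$ and $g\geq13$. Put $\ell=g-1$. Let $\beta_0=1/2$ if $\ell=4$, and let $\beta_0=9/(2(\ell-1))<1/2$ if $\ell\geq12$.
Fix $\beta\in(0,\beta_0)$ and put $p=Y^{\beta-3/2}$.
By the bound on $W_3$ and Claims \ref{four} and~\ref{twelve}, condition~2 of Lemma~\ref{sampling} holds for large $Y$.

For condition~1, use the directions $a$ with $|a|^2\leq Y^{1-2\beta/3}$. Primitive vectors have positive density, so their number is $L\gg Y^{3/2-\beta}=1/p$.
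Every coset of $\Z*a$ that meets $V(Y)$ has at least $Y^{2\beta/3}$ points in $V(2Y)$. Since $|V(2Y)|\ll N$, condition~1 holds with $m\gg Y^{2\beta/3}$.

Lemma~\ref{sampling} gives a constellation of $\gg Y^{9/2+\beta}$ circles with girth at least $g$ and independence number $\ll Y^{9/2+\beta/3}\log^2Y$.
Given $n$, choose $Y\asymp n^{1/(9/2+\beta)}$ so that there are at least $n$ circles, and discard the surplus.
The independence number is then at most $n^{1-c+o(1)}$, where $c=(2\beta/3)/(9/2+\beta)$. As $\beta\to\beta_0$, this value tends to $c_g$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Outline of the construction}

In Section~\ref{sec:small}, most edges lie in small cliques. They create cycles, but they are not used to bound the independence number, and this accounts for the factor $2/3$ in the exponent.
We now arrange that nearly as many edges lie in large cliques as in the whole graph.
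Let $S_k(R)=\{a\in\Z^k:|a|^2=R\}$, and let $q$ be a large prime.

\begin{enumerate}
\item \emph{Making many directions equally rich.}
We require all traces to be divisible by $q$. Then the directions on the sphere $S_w(q)$ give cliques of the largest order of magnitude, and there are polynomially many of them.

\item \emph{Suppressing the other directions.}
We use $t$-tuples of matrices. The sphere $S_w(qs)$ has roughly $s^{w/2-1}$ times as many points as $S_w(q)$, but its cliques are smaller by a factor of $s^t$. For $t>w/2$, the total contribution over $s$ converges.

\item \emph{Counting cycles.}
We show that sums of many steps vanish hardly more often than sums of random vertices would. For this we split the coordinates into three groups of four, which is why we take $w=12$ and hence $t=7$.
\end{enumerate}

\subsection{Exponential sums over spheres}

From now on, $w=12$ and $t=7$, so the torus $\mathbb T$ has dimension $78$.
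By Jacobi's four-square theorem, $|S_4(R)|\leq R^{1+o(1)}$, and $|S_4(R)|\geq8R$ for odd $R$.
Writing $R$ as a sum of three terms, all odd for the lower bound, we get
\begin{equation}\label{sphere}
|S_{12}(R)|\leq R^{5+o(1)},\qquad\text{and}\qquad|S_{12}(R)|\gg R^5\quad\text{for odd }R.
\end{equation}
For a positive integer $X$ and $\eta\in\R/\Z$, put
\[\Psi_X(\eta)=X^{-4}\sum_{u,u',v,v'\in[X]}e\bigl(\eta(u-u')(v-v')\bigr)\in[0,1].\]

\begin{lemma}\label{weyl}
Let $R\leq X^2$, let $P$ be a real polynomial of degree at most two in $a_1,\dots,a_{12}$, and let $\eta$ be its coefficient at a monomial $a_ia_j$ with $i\neq j$. Then, uniformly in $P$ and $R$,
\[\Bigl|\sum_{a\in S_{12}(R)}e(P(a))\Bigr|\leq X^{10+o(1)}\,\Psi_X(2\eta)^{1/16}.\]
\end{lemma}

\begin{proof}
We use the bound $\|T\|^4\leq\tr\bigl((TT^*)^2\bigr)$ on the operator norm of a matrix.
Permute the coordinates so that $a=(x,y,z)$ with $x,y,z\in\Z^4$ and the given monomial is $x_1y_1$.
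Then $P(a)=x^\T Ey+P_1(x,z)+P_2(y,z)$ for a real $4\times4$ matrix $E$ with $E_{11}=\eta$.
For $0\leq k,l\leq X^2$, let $T_{kl}$ be the matrix with entries $e(x^\T Ey)$, where $x\in S_4(k)$ and $y\in S_4(l)$.

For fixed $k$, $l$, and $z$, the sum over $x$ and $y$ has absolute value at most $X^{2+o(1)}\|T_{kl}\|$. There are at most $X^{2+o(1)}$ choices of $z\in S_4(R-k-l)$.
By H\"older's inequality over the $O(X^4)$ pairs $(k,l)$,
\begin{equation}\label{holder}
\Bigl|\sum_{a\in S_{12}(R)}e(P(a))\Bigr|\leq X^{4+o(1)}\sum_{k,l}\|T_{kl}\|\leq X^{7+o(1)}\Bigl(\sum_{k,l}\tr\bigl((T_{kl}T_{kl}^*)^2\bigr)\Bigr)^{1/4}.
\end{equation}
Let $\rho(h)$ be the number of pairs $x,x'\in\Z^4$ with $|x|=|x'|\leq X$ and $x-x'=h$. Let $G$ be the matrix with entries $e(h^\T Eh')$, where $h,h'\in\Z^4\cap[-2X,2X]^4$. Expanding the traces gives
\begin{equation}\label{traces}
\sum_{k,l}\tr\bigl((T_{kl}T_{kl}^*)^2\bigr)=\sum_{h,h'}\rho(h)\rho(h')e(h^\T Eh')\leq\|G\|\sum_h\rho(h)^2.
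\end{equation}

We have $\rho(0)\ll X^4$, and $\rho(h)=0$ when $|h|>2X$. If $h$ is a non-zero multiple of a primitive vector $\nu$, then $x$ lies on the hyperplane $2x\cdot h=|h|^2$, so $\rho(h)\ll X^3/|\nu|$ by Lemma~\ref{lattice}. Hence
\[\sum_h\rho(h)^2\ll X^8+\sum_{\nu\in\Z^4,\ 0<|\nu|\leq2X}\frac X{|\nu|}\cdot\frac{X^6}{|\nu|^2}\ll X^8.\]

To bound $\|G\|$, partition the rows into $O(X^3)$ classes, in each of which $h_2,h_3,h_4$ are fixed and $h_1$ lies in a translate of $\{2,4,\dots,2X\}$.
Partition the columns in the same way, but with $h_1'$ in a translate of $[X]$.
After multiplying rows and columns by numbers of modulus one, each block is a submatrix of $(e(2\eta uv))_{u,v\in[X]}$, so its norm is at most $X\Psi_X(2\eta)^{1/4}$.
Thus $\|G\|\ll X^4\Psi_X(2\eta)^{1/4}$. Substituting into \eqref{traces} and \eqref{holder} completes the proof.
\end{proof}

For a positive integer $M$, consider the normalized Fej\'er kernel
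\[F_M(x)=\Bigl|\frac1{2M}\sum_{j=1}^{2M}e(jx)\Bigr|^2=\sum_{|\mu|<2M}f_\mu e(\mu x),\qquad f_\mu=\frac{2M-|\mu|}{4M^2}.\]
It takes values in $[0,1]$. The coefficients $f_\mu$ form a probability distribution, are at most $1/(2M)$, and are at least $1/(4M)$ when $|\mu|\leq M$.

\begin{lemma}\label{mean}
Let $R^{1/3}\leq M\leq24R$, and let $\phi(\xi)=R^{-5}\sum_{a\in S_{12}(R)}F_M(\xi(a))$. Then
\[\int_{\mathbb T}\phi^{7393}\leq M^{-78}R^{-77+o(1)}.\]
\end{lemma}

\begin{proof}
Put $X=\lceil\sqrt{2R}\rceil$. Let $\lambda$ range over the following $66+11=77$ homomorphisms $\mathbb T\to\R/\Z$:
\[\xi\mapsto2\xi_{ij}\quad(1\leq i<j\leq12),\qquad\xi\mapsto\xi_{11}-\xi_{jj}\quad(2\leq j\leq12).\]
We first show that each of them satisfies
\begin{equation}\label{each}
\Bigl|\sum_{a\in S_{12}(R)}e(\xi(a))\Bigr|\leq R^{5+o(1)}\,\Psi_X(\lambda(\xi))^{1/16}.
\end{equation}
Lift the coefficients of $\xi$ to $\R$. For $\lambda(\xi)=2\xi_{ij}$, the bound is Lemma~\ref{weyl}.
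For $\lambda(\xi)=\xi_{11}-\xi_{jj}$, split the indices into six pairs, one of which is $(1,j)$, and put $b_i=a_i+a_{i'}$ and $b_{i'}=a_i-a_{i'}$ for each pair $(i,i')$.
This maps $S_{12}(R)$ bijectively onto the set of $b\in S_{12}(2R)$ with $b_i\equiv b_{i'}\pmod2$ for each pair.
The indicator function of these congruences is an average of $64$ exponentials of linear forms.
In the new variables, the coefficient of $\xi$ at $b_1b_j$ is $(\xi_{11}-\xi_{jj})/2$, so Lemma~\ref{weyl} again gives~\eqref{each}.

Let $\Phi(\eta)=\sum_\mu f_\mu\Psi_X(\mu\eta)$. Applying \eqref{each} to the forms $\mu\xi$ and using the concavity of $x^{1/16}$, we obtain $\phi(\xi)\leq R^{o(1)}\Phi(\lambda(\xi))^{1/16}$ for every $\lambda$.
Since $7393=1+77\cdot16\cdot6$, it follows that
\begin{equation}\label{product}
\phi(\xi)^{7393}\leq R^{o(1)}\,\phi(\xi)\prod_\lambda\Phi(\lambda(\xi))^6.
\end{equation}

The product in \eqref{product} does not change when we add to $\xi$ a form $\gamma|a|^2$ with $\gamma\in\R/\Z$.
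The average of $\phi$ over these translates is $R^{-5}|S_{12}(R)|f_0\leq R^{o(1)}/M$.
Moreover, the $77$ homomorphisms together map $\mathbb T$ onto $(\R/\Z)^{77}$, so their values are independent and uniformly distributed. Therefore
\[\int_{\mathbb T}\phi^{7393}\leq\frac{R^{o(1)}}M\Bigl(\int_{\R/\Z}\Phi^6\Bigr)^{77}.\]

It remains to show that $\int\Phi^6\leq R^{o(1)}/(MR)$.
We have $\Phi(\eta)=\sum_k\pi_ke(k\eta)$, where $\pi_k$ is the probability that $\mu(u-u')(v-v')=k$. Here the five variables are independent, $\mu$ has distribution $(f_\mu)$, and the others are uniform in $[X]$.
Clearly, $\pi_0\leq1/(2M)+2/X\ll R^{-1/3}$. For $k\neq0$, the divisor bound gives $\pi_k\leq R^{o(1)}/(MR)$.
Since $|\Phi-\pi_0|\leq1$, Parseval's identity yields
\[\int\Phi^6\ll\pi_0^6+\sum_{k\neq0}\pi_k^2\ll R^{-2}+\frac{R^{o(1)}}{MR}.\]
This is the required bound, because $M\leq24R$.
\end{proof}

\subsection{The construction and its analysis}

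Let $q$ be a large prime. For $c\in\{1,2\}$, let $V_c$ consist of the $7$-tuples in $\Lambda$ whose matrices have all entries in $[-cq^2,cq^2]$ and traces divisible by $q$.
Put $V=V_1$ and $N=|V|$. Each matrix has $78$ independent entries, subject to one congruence, so
\[N\asymp|V_2|\asymp q^{7(2\cdot78-1)}=q^{1085}.\]
Let $\B$ be the set of steps $\mu*a$ such that, for every $j$, the number $\mu_j|a|^2$ is divisible by $q$ and has absolute value at most $24q^2$. It contains all steps in $V-V$.

For $1\leq s\leq24q$, let $\B_s$ consist of the steps in $\B$ with $|a|^2=qs$. They satisfy $|\mu_j|\leq24q/s$ for all $j$.
Let $\B_0$ consist of the remaining steps. They satisfy $q\nmid|a|^2$, and thus $\mu\in q\Z^7$ and $|a|^2\leq24q$.
By~\eqref{sphere},
\begin{equation}\label{sizes}
|\B_s|\leq q^{12+o(1)}s^{-2}\quad(s\geq1),\qquad|\B_0|\ll\sum_{a\in\Z^{12}\setminus\{0\}}\Bigl(\frac q{|a|^2}\Bigr)^7\ll q^7.
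\end{equation}
In particular, $|\B|\leq q^{12+o(1)}$.

\begin{claim}\label{low}
$W_3\leq q^{19+o(1)}$ and $I_4\leq q^{35+o(1)}$.
\end{claim}

\begin{proof}
Every direction $a$ has $m_a\ll q^7$. The number of directions occurring in $\B$, which bounds $\kappa(a,b)$, is at most $\sum_{s\leq24q}|S_{12}(qs)|+O(q^6)\leq q^{11+o(1)}$.
Both estimates now follow from Lemma~\ref{short}.
\end{proof}

\begin{claim}\label{high}
For every fixed $\ell\geq60000$, we have $I_\ell\leq q^{12\ell-1085+o(1)}$.
\end{claim}

\begin{proof}
Put $k=60000$. Since $I_\ell\leq|\B|^{\ell-k}I_k$, it suffices to prove that $\|\Theta\|_k\leq q^{12-1085/k+o(1)}$.
Write $\Theta=\sum_{s\geq0}\Theta_s$, where $\Theta_s$ is the sum over $\B_s$.
By~\eqref{sizes}, the terms with $s=0$ or $s>\sqrt q$ together have absolute value at most $q^{23/2+o(1)}$, which is small enough.

Let $1\leq s\leq\sqrt q$, and put $R=qs$ and $M=\lfloor24q/s\rfloor$. Then $R^{1/3}\leq M\leq24R$, so Lemma~\ref{mean} applies. The function
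\[(4M)^7\sum_{a\in S_{12}(R)}\prod_{j=1}^7F_M(\xi^j(a))\]
is a majorant of $\Theta_s$. It is non-negative and at most $(4M)^7R^5\phi(\xi^j)$ for each $j$.
Since $k$ is even, $k\geq7\cdot7393$, and $\phi\leq q^{o(1)}$, we get
\[\|\Theta_s\|_k^k\leq q^{o(1)}(M^7R^5)^k\Bigl(\int_{\mathbb T}\phi^{7393}\Bigr)^7\leq q^{o(1)}(M^7R^5)^k(M^{78}R^{77})^{-7}.\]
Here $M^7R^5\asymp q^{12}s^{-2}$ and $M^{78}R^{77}\asymp q^{155}/s$. Hence $\|\Theta_s\|_k\leq q^{12-1085/k+o(1)}s^{-2+7/k}$, uniformly in $s$.
Summing over $s$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\ell=g-1$, fix $\beta$ with $0<\beta<1073/(\ell-1)$, and let $p=q^{\beta-12}$. Note that $\beta<1/3$.
By Claims \ref{low} and~\ref{high},
\[p^2W_3\leq q^{2\beta-5+o(1)},\qquad p^3I_4\leq q^{3\beta-1+o(1)},\qquad p^{\ell-1}I_\ell\leq q^{(\ell-1)\beta-1073+o(1)}.\]
All three tend to zero, while $pN\asymp q^{1073+\beta}$. So condition~2 of Lemma~\ref{sampling} holds for large $q$.

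For condition~1, use the vectors $a\in S_{12}(q)$. They are primitive because $q$ is prime, and by~\eqref{sphere} they give $L\gg q^5$ directions.
If $A\in V$ and $\mu\in[q]^7$, then $A+\mu*a\in V_2$. Hence $V$ meets at most $|V_2|/q^7$ cosets of $\Z^7*a$, and we can take $m\gg q^7$.

Lemma~\ref{sampling} gives a constellation of $\gg q^{1073+\beta}$ circles with girth at least $g$ and independence number
\[\ll q^{1078}\bigl(q^{\beta-12}+q^{-5}\log^2q\bigr)\ll q^{1073}\log^2q.\]
Given $n$, use Bertrand's postulate to choose $q\asymp n^{1/(1073+\beta)}$ so that there are at least $n$ circles, and discard the surplus.
The independence number is then at most $n^{1-\beta/(1073+\beta)+o(1)}$. As $\beta\to1073/(\ell-1)$, the ratio $\beta/(1073+\beta)$ tends to $1/\ell=1/(g-1)$.
\end{proof}

\section{Lines in space and Hasse diagrams}\label{sec:lines}

For intersection graphs of $n$ lines in $\R^3$, Tomon obtained chromatic number $\Omega(n^{1/15})$ without triangles~\cite{Tomon24} and $(\log n)^{1-o(1)}$ with any fixed girth~\cite{Tomon26}.
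For Hasse diagrams with girth at least $g$, Suk and Tomon~\cite{ST21} obtained chromatic number $n^c$ with $c$ asymptotic to $1/(2g)$.
Our graphs belong to both classes, so they also improve these two bounds for large girth.

\begin{theorem}
Theorems \ref{main} and~\ref{small} remain true with constellations replaced by intersection graphs of $n$ lines in $\R^3$, or by Hasse diagrams of $n$-element posets.
\end{theorem}

\begin{proof}
In the notation of the proof of Lemma~\ref{circles}, represent $A\in\Lambda$ by the line
\[\bigl\{\bigl(s,\ x(A)s+y(A),\ y(A)s+z(A)\bigr):s\in\R\bigr\}.\]
For two vertices with difference $B\neq0$, the lines are distinct because $x(B)\neq0$. They meet if and only if $x(B)s+y(B)=y(B)s+z(B)=0$ for some $s$, that is, $x(B)z(B)=y(B)^2$. By~\eqref{null}, this means that $B$ is a step.

For Hasse diagrams, take one of our constellations, orient each edge from the inner circle to the outer one, and let $\prec$ be the transitive closure. This is a partial order, since it is contained in the inclusion order of the disks.
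If $C\prec C'\prec C''$ and $C$ is tangent to $C''$, then $C'$ passes through their common point and is tangent to both, which is impossible in a constellation.
So the edges of the tangency graph are exactly the cover relations of $\prec$.
\end{proof}

\end{document}
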